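\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{innercustomcor}{Corollary}
\newenvironment{customcor}[1]
  {\renewcommand\theinnercustomcor{#1}\innercustomcor}
  {\endinnercustomcor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
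\DeclareMathOperator{\spt}{spt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}

\title[Singular CMC foliations of Euclidean spaces]{Leaves of singular CMC foliations of Euclidean spaces are minimal or spherical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sampaio and da Silva proved that the leaves of a smooth CMC foliation of $\R^{n+1}$ are minimal. We extend their theorem, in every dimension $n\ge2$, to foliations that are only continuous in the transverse direction, whose leaves may touch, and which are defined only outside a closed set $S$. Suppose that $S$ has no unbounded component, and that it has either zero $(n-1)$-dimensional Minkowski content or $\sigma$-finite $(n-2)$-dimensional Hausdorff measure. Then every leaf is minimal or lies in a round sphere, and the spherical leaves form at most two nested families, each shrinking to a point of $S$. The conclusion fails when $S$ is a line, and also for some compact submanifolds $S$ of dimension $n-1$.
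\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A CMC foliation is a foliation by hypersurfaces of constant mean curvature, where the constant may depend on the leaf. In 2008, Meeks, P\'erez and Ros \cite[Conjecture 5.1]{MPR08} formulated the following conjecture.

\begin{conjecture}\label{conj}
All leaves of a CMC foliation of $\R^{n+1}$ are minimal.
\end{conjecture}

The case $n=2$ goes back to Meeks \cite{Meeks}, after a partial result of Barbosa, Gomes and Silveira \cite{BGS}, and the cases $n\le4$ are in \cite{MPR08}. Sampaio and da Silva \cite{SS1} recently proved the conjecture for smooth foliations in all dimensions. In \cite{SS2} they went on to bound the mean curvature of smooth CMC foliations of complete manifolds with sectional curvature bounded below.

Concentric spheres show that a single singular point changes the picture. For $\R^3$, Meeks, P\'erez and Ros \cite[Theorem 6.1]{MPR16} proved that if the singular set is closed and countable, then all leaves lie in planes and round spheres. Their theorem covers \emph{weak} CMC foliations, whose leaves may touch without crossing. This is the class obtained by taking limits of CMC foliations. Their proof rests on curvature estimates for CMC foliations, and such estimates fail in high dimensions because of the foliations by translates of nonplanar entire minimal graphs. So one is led to the following problem.

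\begin{problem}\label{prob}
Let $S\subset\R^{n+1}$ be a small closed set. What are the nonminimal leaves of a weak CMC foliation of $\R^{n+1}\setminus S$?
\end{problem}

We answer this in all dimensions $n\ge2$. Call a closed set $S\subset\R^{n+1}$ \emph{thin} if it satisfies at least one of the following conditions:
\begin{enumerate}
\item[(a)] for every $R$, the volume of $\{x\in B_R:\dist(x,S)<\delta\}$ is $o(\delta^2)$ as $\delta\to0$; that is, $S$ has locally zero $(n-1)$-dimensional Minkowski content;
\item[(b)] $S$ has $\sigma$-finite $(n-2)$-dimensional Hausdorff measure.
\end{enumerate}
Each condition implies $\Hm^{n-1}(S)=0$. Closed countable sets are thin, as are closed subsets of submanifolds of codimension at least three and compact sets of upper box dimension less than $n-1$.

\begin{customthm}{A}
Let $S\subset\R^{n+1}$, $n\ge2$, be a thin closed set with no unbounded connected component, and let $\F$ be a weak CMC foliation of $\R^{n+1}\setminus S$. Then every leaf of $\F$ is minimal or is contained in a round sphere.

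More precisely, the nonminimal leaves lie on the spheres of at most two families $\{\partial B(h)\}_{h>0}$, where $B(h)$ is an open ball of radius $1/h$ and $B(h')\subset B(h)$ for $h'>h$. Each family shrinks to a point of $S$ as $h\to\infty$, and $\bigcup_hB(h)$ is either $\R^{n+1}$ or an open half-space. If there are two families, they fill disjoint half-spaces.
\end{customthm}

When $S=\emptyset$ there can be no such family. We thus recover the main theorem of \cite{SS1}, now without transverse smoothness. If the mean curvature does not blow up, a larger singular set is allowed.

\begin{customthm}{B}
Let $S\subset\R^{n+1}$, $n\ge 2$, be any closed set with $\Hm^{n-1}(S)=0$, and let $\F$ be a weak CMC foliation of $\R^{n+1}\setminus S$ whose mean curvature is bounded on bounded sets. Then every leaf of $\F$ is minimal and stable.
\end{customthm}

\begin{customcor}{C}
In the setting of Theorem A, suppose that the minimal leaves are properly embedded in $\R^{n+1}\setminus S$. If $n\le6$, or if some leaf is not minimal, then every leaf is contained in a round sphere or in a hyperplane.
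\end{customcor}

The hypotheses are sharp in the following sense (Subsection \ref{sub:ex}). Unbounded components cannot be allowed in Theorem A. Both theorems fail for suitable compact submanifolds $S$ of dimension $n-1$. So zero content in (a), and zero measure in Theorem B, cannot be weakened to finite content or measure.

Three questions are not settled here. We do not prove Theorem A under the sole size condition $\Hm^{n-1}(S)=0$, nor Corollary C without properness. We also do not decide whether a minimal foliation of $\R^8$ consists of hyperplanes, which is the problem of Solomon \cite{Solomon} left open in \cite{SS1}.

The proof uses no curvature estimates. We first show that the mean curvature $H$, where it is not zero, strictly increases in the normal direction. The sets $\{H>h\}$ therefore have CMC boundaries. Their bounded components are balls, by the version of Alexandrov's theorem due to Delgadino and Maggi \cite{DM}. Next we modify the normal field inside the smallest balls and obtain a calibration with bounded divergence, which prevents a growing ball from merging with anything else. Finally, an integral inequality excludes the components that contain no such ball. That inequality is the one of Sampaio and da Silva \cite{SS1}, which builds on identities of Barbosa, Kenmotsu and Oshikiri \cite{BKO}; we localize it and extend it to our setting. The idea of finding spheres among the bounded leaves by Alexandrov's theorem comes from \cite{MPR16}.

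\section{Preliminaries}

\subsection{Setting and notation}

From now on $n\ge2$, $S\subset\R^{n+1}$ is closed with $\Hm^{n-1}(S)=0$, and $\Omega:=\R^{n+1}\setminus S$. If $f$ is a smooth map from a compact disc of dimension at most two into $\R^{n+1}$, then the set of differences $\{s-f(z):s\in S\}$ has zero volume, so almost every translate of $f$ misses $S$. Hence $B\setminus S$ is connected for every open ball $B$, and $\Omega$ is simply connected.

Mean curvature is the average of the principal curvatures. A sphere of radius $r$ has mean curvature $1/r$ with respect to its inner normal. The leaves of a weak CMC foliation in the sense of \cite{MPR16} do not cross and have locally bounded second fundamental form, so that locally they are ordered graphs. We take this local description as the definition.

\begin{definition}
A \emph{box} consists of Euclidean coordinates $(x',y)\in\R^n\times\R$, an open ball $D\subset\R^n$, and a continuous map $t\mapsto u_t$ from an interval $[t_0,t_1]$ to $C^2(\overline D)$, such that:
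\begin{enumerate}
\item[(i)] the graph $L_t$ of $u_t$, called a \emph{plaque}, has constant mean curvature $H_t$ with respect to its upward normal;
\item[(ii)] $u_s\le u_t$ and $u_s\not\equiv u_t$ for $s<t$, and $u_{t_0}<u_{t_1}$ on $\overline D$.
\end{enumerate}
Its \emph{domain} is $W=\{(x',y):x'\in D,\ u_{t_0}(x')<y<u_{t_1}(x')\}$.

A \emph{weak CMC foliation} $\F$ of $\Omega$ is a family of connected immersed hypersurfaces, the \emph{leaves}, with the following property. The set $\Omega$ is covered by domains $W\subset\Omega$ of boxes such that the germs of leaves at points of $W$ are exactly the germs of plaques.
\end{definition}

Smooth CMC foliations are a special case. Plaques that meet are tangent, so $\F$ has a continuous field of tangent hyperplanes. As $\Omega$ is simply connected, there is a continuous unit normal field $N$ on $\Omega$. We orient all boxes so that $N$ points upward.

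Let $H(x)$ be the least mean curvature of a leaf at $x$. This function is locally bounded on $\Omega$. We shall see that almost every point lies on a single plaque. Thus the second fundamental form $A$ is defined almost everywhere, and $|A|^2\ge nH^2$. For $\chi\in C^2(\Omega)$ we put
\[
\J\chi:=\tr_{TL}\Hess\chi+nH\,N(\chi)+|A|^2\chi ,
\]
where $\tr_{TL}$ is the trace over the tangent space of the leaf. Along a leaf $L$ this is the Jacobi operator $\Delta_L+|A|^2$. If $\chi\ge0$, then
\begin{equation}\label{eq:J}
\J\chi\ge\tr_{TL}\Hess\chi-n|H|\,|\nabla\chi|+nH^2\chi .
\end{equation}
Integrals with no indicated measure are taken with respect to Lebesgue measure. We write $|E|$ for volume and $\|\cdot\|$ for the operator norm.

\subsection{Preliminary identities}

Solomon \cite{Solomon} used Harnack's inequality to show that minimal foliations are Lipschitz. The next lemma is a version of his argument that allows leaves to touch.

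\begin{lemma}\label{lem:lip}
Every box can be reparametrized so that $t\mapsto H_t$ is Lipschitz and $t\mapsto u_t$ is Lipschitz into $C^3(D')$ for every $D'\Subset D$. For almost every $t$, the derivative $\partial_tu_t$ then exists in $C^2_{\rm loc}(D)$, and the function $\varphi:=\partial_tu_t/\sqrt{1+|Du_t|^2}$ satisfies
\begin{equation}\label{eq:jacobi}
\Delta_{L_t}\varphi+|A|^2\varphi=n\dot H_t,\qquad\varphi>0\ \text{ a.e. on }L_t .
\end{equation}
Almost every point of $W$ lies on exactly one plaque, and $dx=\varphi\,dA\,dt$.
\end{lemma}

\begin{proof}
Fix a ball $D_0\Subset D$. For $s<t$, the function $w=u_t-u_s\ge0$ solves
\[
\divg(M\nabla w)=n(H_t-H_s),
\]
where the symmetric matrix $M$ is uniformly elliptic. By interior estimates for the $u_t$, all derivatives of $M$ are locally bounded, uniformly in $s$ and $t$. Testing with a fixed bump function supported in $D_0$, and moving both derivatives onto it, gives $|H_t-H_s|\le C\int_{D_0}w$. The inhomogeneous Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} and Schauder estimates now give
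\[
\|w\|_{C^3(D')}\le C\Big(\inf_{D_0}w+|H_t-H_s|\Big)\le C\int_{D_0}w .
\]
In particular, $\int_{D_0}u_t$ is strictly increasing in $t$. Taking it as the new parameter, we obtain the Lipschitz bounds.

The difference quotients of $u_t$ are precompact in $C^2_{\rm loc}(D)$. For almost every $t$, their integrals against a countable dense set of test functions converge, so they converge in $C^2_{\rm loc}(D)$. Differentiating the mean curvature equation gives the equation in \eqref{eq:jacobi}.

We have $\varphi\ge0$, and $\varphi\not\equiv0$ because $\int_{D_0}\partial_tu_t=1$. If $\varphi$ vanished on a set of positive area, then $\Delta_{L_t}\varphi$ would vanish almost everywhere on that set. This would give $\dot H_t=0$, contradicting the strong maximum principle.

Finally, for fixed $x'$ the function $t\mapsto u_t(x')$ is monotone and Lipschitz, so it takes only countably many values more than once. Changing variables along vertical lines gives $dx=\partial_tu_t\,dx'\,dt=\varphi\,dA\,dt$.
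\end{proof}

We always use such a parameter. For $\chi\in C^2_c(W)$ put $a(t):=\int_{L_t}\chi\,dA$. This function is Lipschitz and vanishes at $t_0$ and $t_1$. The first variation formula, and Green's formula together with \eqref{eq:jacobi}, give for almost every $t$
\begin{equation}\label{eq:a}
\dot a(t)=\int_{L_t}\big(N(\chi)-nH_t\chi\big)\varphi\,dA,\qquad
n\dot H_t\,a(t)=\int_{L_t}(\J\chi)\,\varphi\,dA .
\end{equation}

\begin{lemma}\label{lem:id}
There is $g\in L^1_{\rm loc}(\Omega)$ such that $g=\dot H_t/\varphi$ almost everywhere in each box. For every $\chi\in C^2_c(\Omega)$, every bounded Borel function $\kappa$ on $\R$, and every $K\in C^1(\R)$,
\begin{gather}
\int_{\{g\le0\}}\kappa(H)\,\J\chi=n\int_{\{g\le0\}}\kappa(H)\,g\chi,\label{eq:id1}\\
\int_\Omega\Big(\frac{K'(H)}n\,\J\chi+K(H)\big(N(\chi)-nH\chi\big)\Big)=0.\label{eq:id2}
\end{gather}
In particular, $\divg N=-nH$ in the sense of distributions on $\Omega$.
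\end{lemma}

\begin{proof}
In a box, define $g:=\dot H_t/\varphi$. It is locally integrable, since $g\,dx=\dot H_t\,dA\,dt$. Integrating the second formula of \eqref{eq:a} in $t$ gives $n\int g\chi=\int\J\chi$ for $\chi\in C_c^2(W)$. The right side does not depend on the box, so neither does $g$.

Both identities are linear in $\chi$, so by a partition of unity we may assume that $\chi\in C^2_c(W)$. To get \eqref{eq:id1}, multiply the second formula of \eqref{eq:a} by $\kappa(H_t)$ and integrate over $\{t:\dot H_t\le0\}$. By \eqref{eq:a}, the left side of \eqref{eq:id2} equals $\int\frac d{dt}\big(K(H_t)a(t)\big)\,dt=0$. The last assertion is the case $K\equiv1$.
\end{proof}

For smooth foliations $g=N(H)$, and \eqref{eq:id2} with $K(s)=s^p$ is the basic identity of \cite{SS1}.

\subsection{Cutoff functions and calibrations}

\begin{lemma}\label{lem:cut}
Let $0\le\zeta\in C_c^\infty(\R^{n+1})$. There are $\chi_j\in C^2_c(\Omega)$ with $0\le\chi_j\le\zeta$, and functions $e_j\ge0$, such that $\chi_j\to\zeta$ pointwise on $\Omega$, $\nabla\chi_j\to\nabla\zeta$ in $L^1$, $e_j\to0$ in $L^1$, and
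\[
\Hess\chi_j\ge-\big(\|\Hess\zeta\|+e_j\big)I .
\]
\end{lemma}

\begin{proof}
Cover $S\cap\spt\zeta$ by finitely many balls $B_{r_i}(x_i)$ with $x_i\in S$ and $\sum r_i^{n-1}<1/j$. Let $\beta_i\ge0$ be smooth, equal to $1$ on $B_{r_i}(x_i)$ and supported in $B_{2r_i}(x_i)$, with $|\nabla\beta_i|\le C/r_i$ and $\|\Hess\beta_i\|\le C/r_i^2$. Put $\eta=(1-\sum\beta_i)_+^3$ and $\chi_j=\eta\zeta$. Since $s\mapsto(1-s)^3_+$ is convex and $C^2$,
\[
|\nabla\eta|\le3\sum|\nabla\beta_i|,\qquad\Hess\eta\ge-3\sum\|\Hess\beta_i\|\,I .
\]
Both sums have $L^1$ norm at most $C/j$. The product rule completes the proof.
\end{proof}

Let $O\subset\R^{n+1}$ be open. A set $E$ of locally finite perimeter in $O$ is a \emph{$\Lambda$-minimizer} in $O$ if
\[
P(E;B)\le P(F;B)+\Lambda|E\triangle F|
\]
whenever $E\triangle F\Subset B$ for a ball $B\Subset O$. Let $\hat\partial E$ be the support of its perimeter measure. We use three classical facts; see \cite[Part III]{Maggi} and \cite[Chapters 15 and 17]{Giusti}.
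\begin{enumerate}
\item[(R1)] There are $c(n)>0$ and $r_0(n,\Lambda)>0$ such that $|E\cap B_r(x)|\ge cr^{n+1}$ whenever $x\in\hat\partial E$, $r<r_0$ and $B_r(x)\Subset O$.
\item[(R2)] If $E$ contains, up to a null set, a ball whose boundary passes through $x\in\hat\partial E$, then $\hat\partial E$ is a $C^1$ hypersurface near $x$. (A tangent cone at $x$ contains a half-space, so it is a half-space.)
\item[(R3)] Let $\Lambda=0$, $O=\R^{n+1}$ and $\hat\partial E\neq\emptyset$. If $n\le6$, or if $\hat\partial E$ lies in a half-space, then $\hat\partial E$ is a hyperplane.
\end{enumerate}

\begin{lemma}\label{lem:cal}
Let $X$ be a continuous vector field on $O\setminus S$ with $|X|\le1$, and with $|\divg X|\le\Lambda$ in the sense of distributions. Let $E\subset O\setminus S$ be an open set whose boundary in $O\setminus S$ is a smooth hypersurface $\Sigma$, with $E$ on one side and with inner normal $X$. Then $E$ is a $\Lambda$-minimizer in $O$.
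\end{lemma}

\begin{proof}
By Lemma \ref{lem:cut}, the bound $|\divg X|\le\Lambda$ holds on all of $O$. Let $X_\varepsilon$ be the mollifications of $X$. They converge to $X$ locally uniformly on $O\setminus S$. The divergence theorem for $\chi X_\varepsilon$ gives, in the limit,
\[
\int_\Sigma\chi\,dA\le\int_E\big(|\nabla\chi|+\Lambda\chi\big)\qquad\text{for }0\le\chi\in C^2_c(O\setminus S).
\]
By Lemma \ref{lem:cut} and Fatou's lemma, $\Sigma$ has locally finite area in $O$. Since $\Hm^n(S)=0$, the set $E$ has locally finite perimeter in $O$, and its reduced boundary is $\Sigma$ up to an $\Hm^n$-null set. If $E\triangle F\Subset B\Subset O$, then
\[
\int_{\Sigma\cap B}\langle X_\varepsilon,X\rangle\,dA\le P(F;B)+\int(\one_F-\one_E)\divg X_\varepsilon\le P(F;B)+\Lambda|E\triangle F| .
\]
The left side tends to $P(E;B)$ as $\varepsilon\to0$.
\end{proof}

\section{Key results}

\subsection{Monotonicity of the mean curvature}

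\begin{proposition}\label{prop:mono}
In every box, $t\mapsto H_t$ is nondecreasing, and it is strictly increasing on each interval where it does not vanish.
\end{proposition}

\begin{proof}
Fix $0<\alpha<\beta$ and let $Z=\{g\le0,\ \alpha\le|H|\le\beta\}$. By \eqref{eq:id1}, $\int_Z\J\chi\le0$ for $0\le\chi\in C_c^2(\Omega)$. Apply this to the functions $\chi_j$ of Lemma \ref{lem:cut}, use \eqref{eq:J}, and let $j\to\infty$. We obtain
\[
\alpha^2\int_Z\zeta\le\int_Z\big(\|\Hess\zeta\|+\beta|\nabla\zeta|\big)\qquad\text{for }0\le\zeta\in C^\infty_c(\R^{n+1}).
\]
By truncation this also holds for $\zeta=\exp\big(-\delta\sqrt{1+|x|^2}\big)$, $\delta>0$. For this function, $|\nabla\zeta|\le\delta\zeta$ and $\|\Hess\zeta\|\le(\delta+\delta^2)\zeta$. Choosing $\delta$ with $\delta+\delta^2+\beta\delta<\alpha^2$ gives $|Z|=0$.

Thus $g>0$ almost everywhere on $\{H\ne0\}$. In a box, this means that $\dot H_t>0$ for almost every $t$ with $H_t\ne0$. Since $H_t$ is Lipschitz, we also have $\dot H_t=0$ almost everywhere on $\{t:H_t=0\}$. The proposition follows.
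\end{proof}

For $h>0$ we define
\[
U_h:=\{x\in\Omega:H(x)>h\},\qquad\Sigma_h:=\partial U_h\cap\Omega .
\]
Let $U_h^-$ be the set obtained in the same way from $-N$. It consists of the points at which all leaves have mean curvature less than $-h$. Everything we prove about $U_h$ applies to $U_h^-$ as well.

\begin{corollary}\label{cor:U}
The set $U_h$ is open, and $\Sigma_h$ is a smooth embedded hypersurface with $U_h$ on one side. Its inner normal is $N$ and its mean curvature is $h$. It contains all leaves of mean curvature $h$; in particular $|\{H=h\}|=0$. If $V$ is a union of components of $U_h$, then
\begin{equation}\label{eq:flux}
\int_{\partial V\cap\Omega}\chi\,dA=\int_V\big(nH\chi-N(\chi)\big)\qquad\text{for }\chi\in C_c^2(\Omega).
\end{equation}
Moreover, if $K=0$ on $(-\infty,h]$, then \eqref{eq:id2} holds with $V$ in place of $\Omega$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:mono}, a box has at most one parameter $t_h$ with $H_{t_h}=h$. If there is none, then $U_h\cap W$ is $W$ or is empty. Otherwise $U_h\cap W=\{y>u_{t_h}(x')\}\cap W$. This proves the assertions on $U_h$ and $\Sigma_h$. Integrating the first formula of \eqref{eq:a} over $\{t:H_t>h\}$ and using a partition of unity gives \eqref{eq:flux} for $V=U_h$.

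In general, the closures of $V$ and $U_h\setminus V$ in $\Omega$ are disjoint, because $U_h$ is locally connected up to its smooth boundary. So we may multiply $\chi$ by a smooth function on $\Omega$ that equals $1$ near the first closure and $0$ near the second. This localizes both identities to $V$.
\end{proof}

\subsection{The integral inequality}

The following computation is that of \cite{SS1}, with $H^p$ replaced by $(H-h)_+^{n+1}$. The ball in the statement has arbitrary center and may meet $S$.

\begin{proposition}\label{prop:int}
Let $V$ be a union of components of $U_h$. If $H$ is bounded on $V\cap B_{2R}$, then
\[
\int_{V\cap B_R}(H-h)^{n+2}\le\frac{C(n)}R .
\]
In particular, if $H$ is bounded on every bounded subset of $V$, then $V=\emptyset$.
\end{proposition}

\begin{proof}
Put $w=H-h$, so that $0<w<H$ on $V$. Use \eqref{eq:id2} on $V$ with $K(s)=(s-h)_+^{n+1}$. For $0\le\chi\in C^2_c(\Omega)$, inequality \eqref{eq:J} shows that the integrand is at least
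\[
(n+1)w^n\Big(\frac1n\tr_{TL}\Hess\chi-H|\nabla\chi|+H^2\chi\Big)-w^nH|\nabla\chi|-nw^nH^2\chi .
\]
Since $H$ is bounded on $V\cap B_{2R}$, Lemma \ref{lem:cut} gives
\[
\int_Vw^nH^2\chi\le(n+2)\int_Vw^n\big(H|\nabla\chi|+\|\Hess\chi\|\big)\qquad\text{for }0\le\chi\in C_c^\infty(B_{2R}).
\]
Take $\chi=\zeta^{n+2}$, where $\zeta\in C^\infty_c(B_{2R})$ is a standard cutoff function equal to $1$ on $B_R$. With $f=w\zeta\le H\zeta$ we get
\[
\int_Vf^n(H\zeta)^2\le C\int_Vf^n\Big(\frac{H\zeta}R+\frac1{R^2}\Big)\le\frac12\int_Vf^n(H\zeta)^2+\frac C{R^2}\int_Vf^n .
\]
Hence $\int_Vf^{n+2}\le CR^{-2}\int_Vf^n$, and H\"older's inequality gives
\[
\int_Vf^{n+2}\le CR^{-n-2}|B_{2R}|=C/R .
\]
For the last assertion, let $R\to\infty$ and recall that $V$ is open and $w>0$ on $V$.
\end{proof}

\subsection{Bounded components are balls}

We use the following theorem of Delgadino and Maggi \cite[Theorem 1]{DM}. Let $V\subset\R^{n+1}$ have finite perimeter and finite positive volume, with reduced boundary $\partial^*V$ and outer normal $\nu$. Suppose that, for some $h>0$,
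\begin{equation}\label{eq:crit}
\int_{\partial^*V}\divg_{\partial^*V}Y\,dA=nh\int_{\partial^*V}\langle Y,\nu\rangle\,dA\qquad\text{for all }Y\in C_c^1(\R^{n+1};\R^{n+1}).
\end{equation}
Then, up to a null set, $V$ is a finite union of disjoint open balls of radius $1/h$.

The next proposition is the only place where thinness is needed. In case (b) it uses the fact that the kernel $|x|^{2-n}$ is superharmonic on every $n$-plane; this idea is familiar from the work of Harvey and Lawson \cite{HL}.

\begin{proposition}\label{prop:ball}
If $S$ is thin, then every bounded component $V$ of $U_h$ has the form $B\setminus S$, where $B$ is an open ball of radius $1/h$.
\end{proposition}

\begin{proof}
Let $\Sigma=\partial V\cap\Omega$, and fix a ball $B_R$ centered at the origin that contains $\overline V$. We claim that:
\begin{enumerate}
\item[($*$)] $\Sigma$ has finite area, and there are Lipschitz functions $\eta_j\colon\Sigma\to[0,1]$ with compact support such that $\eta_j\to1$ pointwise and $\int_\Sigma|\nabla^\Sigma\eta_j|\,dA\to0$.
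\end{enumerate}
This is clear if $S_0:=S\cap\overline V$ is empty, so assume that it is not.

\emph{Case} (a). Let $d=\dist(\cdot,S)$, $0<\delta<1$ and $r=\delta/10$. If $d(x)\ge\delta/2$, then $\overline{B_{4r}(x)}\subset\Omega$. Proposition \ref{prop:int} and H\"older's inequality give $\int_{V\cap B_{2r}(x)}(H-h)\le Cr^n$. By \eqref{eq:flux},
\[
\Hm^n\big(\Sigma\cap B_r(x)\big)\le C(n,h)\,r^n .
\]
Take a maximal $r$-separated subset of $\Sigma\cap\{\delta/2\le d\le\delta\}$. The balls of radius $r/2$ about its points are disjoint and lie in $\{d<2\delta\}\cap B_{R+1}$. By (a), there are $o(\delta^{1-n})$ of them. Therefore
\[
\Hm^n\big(\Sigma\cap\{\delta/2\le d\le\delta\}\big)=o(\delta).
\]
Summing over dyadic $\delta$ shows that $\Sigma$ has finite area. The functions $\min\{1,(2d/\delta-1)_+\}$, with $\delta\to0$, give $(*)$.

\emph{Case} (b). Let $G(x)=|x|^{2-n}$ if $n\ge3$, and $G(x)=-\log|x|$ if $n=2$. There is a finite positive measure $\mu$ on $S_0$ such that $\psi:=G*\mu$ equals $+\infty$ on $S_0$. For $n=2$ the set $S_0$ is countable, and any finite measure charging each of its points will do. For $n\ge3$, the compact set $S_0$ has $\sigma$-finite $\Hm^{n-2}$ measure, hence zero capacity for the kernel $G$ \cite[Theorem 8.7]{Mattila}. Evans' theorem says that every compact set of zero capacity carries such a measure; see \cite[Theorem 3.1]{Landkof} or \cite{HN}.

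The function $\psi$ is smooth off $S_0$ and tends to $+\infty$ at $S_0$, by lower semicontinuity. The Hessian of $G$ is a negative multiple of $I-n\,x\otimes x/|x|^2$, so its trace on each hyperplane is nonpositive. Hence, for $0<\varepsilon\le1$, the Hessian of
\[
u:=\tfrac12|x|^2-\varepsilon\psi
\]
has trace at least $n$ on each hyperplane. In particular, $\Delta u>0$.

Fix a smooth convex function $\Phi$ with $\Phi=0$ on $(-\infty,-2]$ and $\Phi'=1$ on $[-1,\infty)$. Then $f=\Phi(u)$ vanishes near $S_0$, and it is smooth and subharmonic on $\R^{n+1}$. The first variation formula on $\Sigma$ and the divergence theorem give
\begin{align*}
\int_\Sigma\big(n\Phi'(u)+\Phi''(u)|\nabla^\Sigma u|^2\big)\,dA
&\le\int_\Sigma\divg_\Sigma\nabla f\,dA=nh\int_V\Delta f\\
&\le nh\int_{B_R}\Delta f\le nh\int_{\partial B_R}\big(R+|\nabla\psi|\big)\,dA=:C_0 .
\end{align*}
The constant $C_0$ does not depend on $\varepsilon$. At each point of $\Sigma$ we have $\Phi'(u)=1$ and $\Phi''(u)=0$ for small $\varepsilon$. So $\Sigma$ has finite area, by Fatou's lemma. For $\eta=\Phi'(u)$, the Cauchy--Schwarz inequality and dominated convergence give
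\[
\Big(\int_\Sigma|\nabla^\Sigma\eta|\,dA\Big)^2\le C_0\int_\Sigma\Phi''(u)\,dA\longrightarrow0\qquad(\varepsilon\to0).
\]
This proves $(*)$ in both cases.

Since $\partial V\subset\Sigma\cup S$ has finite $\Hm^n$ measure, $V$ has finite perimeter, and $\partial^*V=\Sigma$ up to an $\Hm^n$-null set. Applying the first variation formula on $\Sigma$ to $\eta_jY$ and letting $j\to\infty$ gives \eqref{eq:crit}. Thus $V$ agrees almost everywhere with a finite union of disjoint balls $B_i$ of radius $1/h$.

Comparing the supports of the perimeter measures in $\Omega$ gives $\Sigma=\bigcup\partial B_i\setminus S$. Each connected set $B_i\setminus S$ meets $V$ and misses $\partial V$, so it lies in $V$. On the other hand, the open set $V$ lies in $\bigcup\overline{B_i}$ and misses $\Sigma$. Hence $V=\bigcup B_i\setminus S$, and there is only one ball because $V$ is connected.
\end{proof}

\subsection{Continuation of the balls}

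In this subsection, $S$ is thin and has no unbounded component.

\begin{lemma}\label{lem:O}
Every compact set $Q\subset\R^{n+1}$ lies in a bounded open set $O$ with the following properties, for all sufficiently large $k$.
\begin{enumerate}
\item[(i)] Every component of $U_k$ or of $U_k^-$ that meets $O$ is contained in $O$.
\item[(ii)] For $0<h<k$, the set $U_h\cap O$ is a $\Lambda$-minimizer in $O$, with $\Lambda=(n+1)k$.
\end{enumerate}
\end{lemma}

\begin{proof}
A compact component of a locally compact Hausdorff space has a compact open neighborhood (the \v Sura-Bura theorem). So $S\cap Q$ lies in a compact set $S_1\subset S$ that is open in $S$. The closed set $S\setminus S_1$ has positive distance from $Q\cup S_1$. Let $O$ be the $\delta$-neighborhood of $Q\cup S_1$, with $\delta$ smaller than this distance. Then $\partial O$ is a compact subset of $\Omega$.

Take $k$ larger than the absolute mean curvature of all leaves that meet $\partial O$. Then $U_k$ and $U_k^-$ miss $\partial O$, which proves (i).

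By Proposition \ref{prop:ball}, the components in (i) are sets $B_i\setminus S$, where the $B_i$ are disjoint balls of radius $1/k$. There are finitely many of them, because $O$ is bounded. Let $c_i$ be the center of $B_i$, and define a vector field on $O\setminus S$ by
\[
X(x)=\begin{cases}
k(c_i-x)&\text{if }x\in B_i\text{ and }B_i\setminus S\subset U_k,\\
k(x-c_i)&\text{if }x\in B_i\text{ and }B_i\setminus S\subset U_k^-,\\
N(x)&\text{if }x\notin\bigcup B_i .
\end{cases}
\]
The radial fields agree with $N$ on $\partial B_i\setminus S$. So $X$ is continuous and $|X|\le1$.

Write $X=N+\sum\one_{B_i}(X-N)$. By \eqref{eq:flux}, the distributions $\divg(\one_{B_i}X)$ and $\divg(\one_{B_i}N)$ have the same singular part on $\partial B_i\setminus S$. Hence $\divg X$ is a function on $O\setminus S$. It equals $\pm(n+1)k$ in the balls, and $-nH$ outside them, where $|H|\le k$ almost everywhere. Thus $|\divg X|\le(n+1)k$.

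For $0<h<k$, the hypersurface $\Sigma_h$ misses the open balls $B_i$, since $U_k\subset U_h$ and $U_k^-\cap U_h=\emptyset$. So $X=N$ on $\Sigma_h\cap O$, and (ii) follows from Lemma \ref{lem:cal}.
\end{proof}

\begin{proposition}\label{prop:cont}
Suppose that $U_{h_1}$ has a bounded component containing the point $x$. Then for every $h\in(0,h_1]$, the component $V_h$ of $U_h$ containing $x$ is bounded.
\end{proposition}

\begin{proof}
The sets $V_h$ grow as $h$ decreases. Let $h_0$ be the infimum of those $h$ for which $V_h$ is bounded, and suppose that $h_0>0$. We have $V_{h_0}=\bigcup_{h>h_0}V_h$ if $h_0<h_1$, because each compact path in $U_{h_0}$ lies in some $U_h$ with $h>h_0$. These sets have diameter at most $2/h_0$, by Proposition \ref{prop:ball}. So $V_{h_0}$ is bounded in any case, and $V_{h_0}=B_\rho(c)\setminus S$ with $\rho=1/h_0$.

Apply Lemma \ref{lem:O} with $Q=\overline{B_{2\rho}(c)}$ and $k>h_0$. The sets $E_h:=U_h\cap O$, $0<h<k$, are $\Lambda$-minimizers with the same $\Lambda$.

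The set $\partial B_\rho(c)\setminus S$ is dense in $\partial B_\rho(c)$ and lies in $\Sigma_{h_0}$, so the whole sphere lies in $\hat\partial E_{h_0}$. By (R2), $\hat\partial E_{h_0}$ is a $C^1$ hypersurface near each point of this sphere, and so coincides with the sphere near it. Hence, for some small $r<r_0$, the shell
\[
T=\{y:\rho<|y-c|<\rho+6r\}\Subset O
\]
misses $\hat\partial E_{h_0}$. As $U_{h_0}$ lies on one side of $\Sigma_{h_0}$, it follows that $|E_{h_0}\cap T|=0$. Since $|\{H=h_0\}|=0$, we get
\begin{equation}\label{eq:shell}
|E_h\cap T|\to0\qquad\text{as }h\uparrow h_0 .
\end{equation}

Suppose that $U_h$ contains a point $y$ with $|y-c|=\rho+3r$. Either $B_r(y)$ meets $\hat\partial E_h$, or almost all of $B_r(y)$ lies in $E_h$. In both cases, using (R1) in the first, $|E_h\cap T|\ge c(n)r^{n+1}$. By \eqref{eq:shell}, this is impossible for $h<h_0$ close to $h_0$. For such $h$ the connected set $V_h$ lies in $B_{\rho+3r}(c)$, which contradicts the definition of $h_0$.
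\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem A}

We first show that every component $V$ of $U_h$ is bounded. Suppose that $V$ is unbounded. By Proposition \ref{prop:cont}, it contains no bounded component of any $U_k$ with $k>h$. Given a compact set $Q$, choose $O$ and $k>h$ as in Lemma \ref{lem:O}. All components of $U_k$ that meet $O$ are bounded, so none of them meets $V$. Thus $H\le k$ on $V\cap Q$. Proposition \ref{prop:int} now gives $V=\emptyset$, a contradiction.

By Proposition \ref{prop:ball}, every component of $U_h$ is therefore a ball of radius $1/h$ with $S$ removed. By Corollary \ref{cor:U}, every leaf of mean curvature $h>0$ lies on the boundary of one of these balls. Replacing $N$ by $-N$ treats the leaves of negative mean curvature. This proves the first assertion.

Let $B\setminus S$ be a component of $U_h$. For $h'\ge h$, the set $U_{h'}\cap B$ consists of an integer number $m(h')$ of balls of radius $1/h'$, with $S$ removed. Its volume is continuous in $h'$, because the level sets of $H$ are null. Hence $m$ is continuous, and $m\equiv m(h)=1$. For $0<h'<h$, exactly one component of $U_{h'}$ contains $B\setminus S$. So $B$ belongs to a unique nested family $\{B(h')\}_{h'>0}$.

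The closed balls of the family shrink to a point $p$. Since $H>h'$ on $B(h')\setminus S$, and $H$ is locally bounded on $\Omega$, we have $p\in S$.

The set $\Pi=\bigcup_{h'}B(h')$ is open and convex. Suppose that it has a boundary point $q$. Then $\dist(q,B(h'))\to0$ while the radii tend to infinity. So a subsequence of the balls converges to a half-space with $q$ on its boundary, and the interior of this half-space lies in $\Pi$. By convexity, it equals $\Pi$. Thus $\Pi$ is $\R^{n+1}$ or an open half-space.

If the sets $\Pi$ of two families coming from the sets $U_h$ meet, then their balls coincide for small $h$, and the families are equal. The same holds for two families coming from the sets $U^-_h$. Families of opposite types fill disjoint sets, since $U_h\cap U_{h'}^-=\emptyset$. There are no three pairwise disjoint open half-spaces, so there are at most two families. \qed

\subsection{Proof of Theorem B}

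Proposition \ref{prop:int} gives $U_h=U_h^-=\emptyset$ for all $h>0$. By Corollary \ref{cor:U}, all leaves are minimal. By Lemma \ref{lem:id}, $\divg N=0$ on $\Omega$. Hence, as one sees by mollifying $N$, the flux of $N$ through a compact piece of a leaf is unchanged by small variations that fix its boundary. This flux is at most the area, with equality for the leaf itself. So each leaf is stable. \qed

\subsection{Proof of Corollary C}

Let $L$ be a minimal leaf. It misses the open sets $\Pi$ filled by the families of Theorem A, so these sets are half-spaces. On $\partial\Pi\setminus S$ the field $N$ is a constant unit normal of $\partial\Pi$, by continuity from the spheres. Let $X$ be this constant on $\Pi$, and let $X=N$ elsewhere. Then $X$ is continuous on $\Omega$ and divergence free away from at most two hyperplanes, so it is divergence free on $\Omega$.

Since $\Omega$ is simply connected, the connected and properly embedded hypersurface $L$ separates it into two components. Let $E$ be the one into which $N$ points. By Lemma \ref{lem:cal}, $E$ is a $0$-minimizer in $\R^{n+1}$, and $\hat\partial E=\overline L$. If some leaf is not minimal, then $\overline L$ lies in a half-space $\R^{n+1}\setminus\Pi$. So (R3) applies under either hypothesis. \qed

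\subsection{Sharpness of the hypotheses}\label{sub:ex}

For $n\ge3$, a line is thin, and the coaxial cylinders $\mathbb S^{n-1}(r)\times\R$ foliate its complement. So unbounded components must be excluded in Theorem A. (For $n=2$, thin sets are totally disconnected.)

Let $B$ be the unit ball and $\Gamma_0$ an equator of $\partial B$. The spheres and the hyperplane containing $\Gamma_0$ define a CMC foliation of $\R^{n+1}\setminus\Gamma_0$ with $|H|\le1$. So Theorem B fails for sets of finite $\Hm^{n-1}$ measure. A perturbation of this example shows that Theorem A fails as well.

\begin{proposition}
For every $n\ge2$ there are a compact smooth submanifold $\Gamma\subset\R^{n+1}$ of dimension $n-1$ and a weak CMC foliation of $\R^{n+1}\setminus\Gamma$, with disjoint leaves, some of which are neither minimal nor spherical.
\end{proposition}

\begin{proof}
Let $C_\theta$, $|\theta|\le\pi/2$, be the spherical cap with boundary $\Gamma_0$ that makes the angle $\theta$ with the equatorial disc; $C_0$ is the disc itself. Each $C_\theta$ is stable, because the vertical component of its normal is a Jacobi field that is positive in the interior.

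The linearization at $C_\theta$ of the problem of constant mean curvature with fixed boundary and prescribed enclosed volume is
\[
(f,\lambda)\mapsto\Big(\Delta f+|A|^2f-\lambda,\ \int_{C_\theta}f\,dA\Big),\qquad f|_{\Gamma_0}=0,\quad\lambda\in\R .
\]
On H\"older spaces this is Fredholm of index zero. If $(f,\lambda)$ is in its kernel, then $\int f(\Delta f+|A|^2f)\,dA=0$. By stability, $f$ is zero or a first Dirichlet eigenfunction. The latter has a sign, so $f=0$, and then $\lambda=0$. The linearization is therefore invertible.

Let $\Gamma\subset\partial B$ be a smooth hypersurface of $\partial B$ that is $C^3$-close to $\Gamma_0$ and is not contained in a hyperplane. By the implicit function theorem, there is a smooth family of CMC discs $C^\Gamma_\theta$ with boundary $\Gamma$, close to the family of caps, for $\theta$ in an interval slightly larger than $[-\pi/2,\pi/2]$. By local uniqueness, it contains the closures of the two components of $\partial B\setminus\Gamma$, say for $\theta=\theta_-$ and $\theta=\theta_+$.

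The normal velocity of the caps is positive in the interior and has nonzero conormal derivative on the boundary. This is a $C^1$-open condition among functions vanishing on the boundary, so it holds for the new family too. Thus the family defines a map from $(\text{closed disc})\times[\theta_-,\theta_+]$ to $\R^{n+1}$ which is a local diffeomorphism in the interior and sends the boundary onto $\partial B$ with degree $\pm1$. By degree theory, each point of $B$ has exactly one preimage and each point outside $\overline B$ has none. As the map is open in the interior, the open discs with $\theta_-<\theta<\theta_+$ lie in $B$ and foliate it.

Add the two components of $\partial B\setminus\Gamma$ and the spheres $\partial B_r$, $r>1$. This gives a weak CMC foliation of $\R^{n+1}\setminus\Gamma$ with disjoint leaves. (It is not transversely orientable.) The only round sphere containing $\Gamma$ is $\partial B$, so no leaf in $B$ is spherical. Those with $\theta$ close to $\theta_\pm$ are not minimal.
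\end{proof}

\end{document}
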